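\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{questions}[subsubsection]{Questions}

\def\tr{{\sf tr}}
\def\Int{{\sf Int}}
\def\Kos{{\sf Kos}}
\def\Hom{{\rm Hom}}
\def\an{{\rm an}}
\def\cO{\mathcal O}
\def\Hb{\overline H}
\def\Kb{\overline K}
\def\PP{\mathbb P}

\begin{document}
\title{Periodic points in non-archimedean trapping regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every trapping region of a polarized endomorphism of a projective surface, over a complete non-archimedean field of characteristic zero, contains a periodic point defined over a finite extension. No assumption is made on the reduction of the endomorphism. In arbitrary dimension we obtain the same conclusion for tubes around complete intersections, and for polarized analytic maps of a space into its interior when the space has a lattice whose reduction is projective over an affine scheme. The proofs use traces on coherent cohomology.
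\end{abstract}

\maketitle
\parskip5pt

\section*{Introduction}

An endomorphism $f$ of a projective variety $X$ is polarized if $f^*L\simeq L^q$ for an ample line bundle $L$ and some $q\geq2$. Fakhruddin \cite{Fa} deduced from a theorem of Hrushovski \cite{Hr} that the periodic points of such a map are Zariski dense. Over a valued field one also wants to know where they lie in the analytic space $X^\an$. Equidistribution theorems, such as \cite{Yu}, locate most of them near the support of the equilibrium measure, but do not produce any away from it.

A {\em trapping region} is a non-empty open set $U\subset X^\an$ with $f(\overline U)\subset U$. The basic existence problem is whether each trapping region contains a periodic point. Over the complex numbers, trapping regions and their attracting sets $\bigcap_nf^n(U)$ were studied by Forn\ae ss--Weickert \cite{FW}, Dinh \cite{Di} and Taflin \cite{Ta}. There, the usual source of periodic orbits is a hyperbolic invariant measure combined with Katok's closing lemma \cite{Ka}.

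Let now $K$ be a complete non-archimedean field of characteristic zero and let $X^\an$ be the Berkovich space. A periodic point will always mean a {\em classical} one, that is, an element of $X(\Kb)$ fixed by an iterate of $f$. On the projective line the local and global theory of such points is well developed, see \cite{RL}. In higher dimension we know of no earlier result on the problem above. We give a positive answer in the following cases:
\begin{itemize}
\item[-] $X$ is a surface and $U$ is arbitrary (Theorem \ref{surface});
\item[-] $X=\PP^n$ and $f$ maps a tube around a complete intersection into its interior (Theorem \ref{tube}).
\end{itemize}
We also treat maps which are only analytic, under a convexity assumption on their domain (Theorem \ref{convex} and Corollary \ref{convex_lattice}). We do not solve the problem in general: for arbitrary trapping regions in dimension at least three it remains open, see \ref{questions}.

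In Section \ref{Sect1} we recall Serre's theory of completely continuous operators. We apply it to coherent cohomology through the compactness argument of Cartan--Serre and Kiehl \cite{Ki}.

Section \ref{Sect2} deals with the operators $h\cdot f^*$ on the cohomology of negative powers of $L$, where $h$ is a section of a positive power. We first show that some such operator, for some iterate of $f$, has non-zero trace in some degree (Proposition \ref{nonzero}). We then prove two vanishing statements for maps without fixed points. The first (Proposition \ref{lefschetz}) concerns the alternating sum of the traces, and is a form of the holomorphic Lefschetz theorem of Atiyah--Bott \cite{AB} for spaces with boundary. The second, used in Theorem \ref{convex}, holds in each degree separately. Detecting fixed points by traces of completely continuous operators, and killing such traces by commutators, are ideas of Dwork and Monsky \cite{Dw,Mo}.

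In Section \ref{Sect3} we pass to lattices over the valuation ring. Their reductions provide the vanishing of cohomology that prevents the traces from cancelling.

\section{Preliminaries}\label{Sect1}

The field $K$ has characteristic zero and is complete for a non-trivial non-archimedean absolute value. Its valuation ring is denoted by $R$; the residue characteristic is arbitrary. Analytic spaces are separated and strictly $K$-analytic in the sense of \cite{Be1,Be2}, and affinoid means strictly affinoid. Cohomology is taken in the G-topology. On a compact space $Z$ it vanishes in degrees above $\dim Z$, \cite[Sect.~2.5]{JP}.

\subsection{Completely continuous operators}

\subsubsection{}\label{serre}
All our Banach spaces are of countable type. Their closed subspaces are complemented \cite[Sect.~10]{Sc}. Hence, by the open mapping theorem, a continuous quasi-isomorphism between bounded complexes of such spaces is a homotopy equivalence.

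A linear map is {\em completely continuous} if it is a norm limit of continuous maps of finite rank. We use the following facts from \cite{Se}. A completely continuous endomorphism $u$ of $E$ has a trace, and $\tr(vw)=\tr(wv)$ if $v$ is completely continuous and $w$ is continuous. The series
\begin{equation}\label{fredholm}
\det(1-tu)=\exp\Big(-\sum_{n\geq1}\tr(u^n)\,t^n/n\Big)
\end{equation}
is entire. For $\lambda\in K^\times$ there is a decomposition $E=E_\lambda\oplus E'$ into closed stable subspaces, such that $u-\lambda$ is nilpotent on $E_\lambda$ and bijective on $E'$. The dimension of $E_\lambda$ is the order of vanishing of \eqref{fredholm} at $\lambda^{-1}$. For $\lambda\in\Kb^\times$ we define $E_\lambda$ after extending scalars to $K(\lambda)$. Thus
\begin{equation}\label{sum}
\tr(u)=\sum_{\lambda\in\Kb^\times}\lambda\dim E_\lambda .
\end{equation}
Only finitely many eigenvalues satisfy $|\lambda|\geq1$, and $u^n\to0$ on the stable complement of their generalized eigenspaces.

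\subsubsection{}
For a complex $C$ of Banach spaces, $\Hb^i(C)$ denotes the Banach space of cocycles modulo the {\em closure} of the coboundaries.

\begin{lemma}\label{hausdorff}
Let $u$ be a completely continuous endomorphism of a bounded complex $C$.
\begin{enumerate}
\item[(i)] If $1$ is not an eigenvalue of $u$ on $\Hb^i(C)$, then $u-1$ is bijective on $H^i(C)$.
\item[(ii)] $\sum_i(-1)^i\tr(u|C^i)=\sum_i(-1)^i\tr(u|\Hb^i(C))$.
\end{enumerate}
\end{lemma}
\begin{proof}
As closed subspaces are complemented, $u$ is completely continuous on $\Hb^i(C)$. The differential commutes with $u$, so $C=C_\lambda\oplus C'$ is a topological decomposition of complexes. Here $C_\lambda$ is finite dimensional and $u-\lambda$ is a topological automorphism of $C'$. Hence $\Hb^i(C)_\lambda=H^i(C_\lambda)$. The case $\lambda=1$ gives (i). Claim (ii) follows from \eqref{sum} by taking the Euler characteristic of each $C_\lambda$.
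\end{proof}

\subsection{Polarized systems}

We denote by $\Int(Z)$ the interior of $Z$ relative to $K$, \cite[Sect.~1.5]{Be2}. If $W\subset Z$ is an analytic domain, then $\Int(W)$ is the intersection of $\Int(Z)$ with the topological interior of $W$. If $Y\subset Z$ is a closed analytic subspace, then $Y\cap\Int(Z)\subset\Int(Y)$.

\begin{definition}\label{system}
A {\em polarized system} consists of a non-empty compact analytic space $Z$, a morphism $f:Z\to Z$, a line bundle $L$ and sections $s_0,\ldots,s_N$ of $L$, subject to the following conditions:
\begin{itemize}
\item[P1)] $f(Z)\subset\Int(Z)$;
\item[P2)] an isomorphism $f^*L\simeq L^q$ is given, with $q\geq2$;
\item[P3)] the $s_i$ have no common zero and the map $Z(\Kb)\to\PP^N(\Kb)$ which they define is injective.
\end{itemize}
The system is called {\em adapted} if $f^*s_i=\sum_kg_{ik}s_k$ with $g_{ik}\in H^0(Z,L^{q-1})$.
\end{definition}

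All these conditions are preserved when $f$ is replaced by an iterate, or $Z$ by a non-empty closed analytic subspace stable under $f$.

\begin{example}\label{trap}
Let $f$ be a polarized endomorphism of a projective variety $X$ and let $U$ be a trapping region. Replace $L$ by a very ample power for which the maps ${\rm Sym}^mH^0(X,L)\to H^0(X,L^m)$, $m\geq1$, are surjective, and let $(s_i)$ be a basis of $H^0(X,L)$. Cover the compact set $f(\overline U)$ by the interiors of finitely many affinoid domains contained in $U$. Their union $Z$ satisfies $f(Z)\subset\Int(Z)$. We obtain an adapted polarized system with $Z\subset U$.
\end{example}

\subsubsection{Warning}
Neither P1) nor P2) can be omitted in our results. The map $x\mapsto x+1$ on the closed unit disc, with $L$ trivial, violates only P1). A translation of infinite order on an elliptic curve violates only P2). Neither map has a periodic point. If the curve has good reduction, the translation nevertheless fixes a point of the Berkovich space. So the absence of classical fixed points does not provide a covering by domains $W$ with $f(W)\cap W=\emptyset$, and the usual proof that Lefschetz numbers vanish is not available.

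\subsubsection{}\label{cech}
Let a polarized system be given. For a finite affinoid covering $\mathcal U$ of $Z$ and a coherent sheaf $\mathcal F$, let $C(\mathcal U,\mathcal F)$ be the alternating \v Cech complex. By \ref{serre}, refinement maps are homotopy equivalences. Hence the Banach space $\Hb^i(Z,\mathcal F):=\Hb^i(C(\mathcal U,\mathcal F))$ does not depend on $\mathcal U$.

By P1) we can choose $\mathcal U=(U_\alpha)$ so that the sets $\Int(U_\alpha)$ cover $f(Z)$. Let $\mathcal V$ be a finite affinoid covering which refines both $\mathcal U$ and the open covering $(f^{-1}\Int(U_\alpha))$. We obtain two maps,
$$r:C(\mathcal U,\mathcal F)\to C(\mathcal V,\mathcal F),\qquad f^*:C(\mathcal U,\mathcal F)\to C(\mathcal V,f^*\mathcal F),$$
where $r$ is the refinement map.

The second map is completely continuous. Indeed, its components come from morphisms of affinoids $V\to W$ with image in $\Int(W)$. For such a morphism, $\cO(W)$ is a quotient of the algebra of a polydisc, in such a way that $V$ maps into a strictly smaller concentric polydisc \cite[Sect.~2.5]{Be1}. Hence $\cO(W)\to\cO(V)$ is completely continuous. The same then holds for $\mathcal F$, because a surjection $\cO(W)^a\to\mathcal F(W)$ has a continuous $K$-linear section.

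Consequently, for any morphism $g:f^*\mathcal F\to\mathcal F$, the endomorphism $gf^*$ of $H^i(Z,\mathcal F)$ comes from a completely continuous endomorphism of $C(\mathcal U,\mathcal F)$: compose with a homotopy inverse of $r$. In particular, for $h\in H^0(Z,L^{(q^n-1)m})$ we can define
$$T^i_{n,m}(h):=\tr\big(h\cdot (f^n)^*\ \big|\ \Hb^i(Z,L^{-m})\big).$$

\section{Traces and fixed points}\label{Sect2}

\subsection{A non-zero trace}

\begin{proposition}\label{nonzero}
Let $(Z,f,L)$ satisfy {\rm P1)} and {\rm P2)}. Let $s_0,\ldots,s_N$ be sections of $L$ without common zero, such that $f^*s_i=\sum_kg_{ik}s_k$ with $g_{ik}\in H^0(Z,L^{q-1})$. Then $T^i_{n,m}(h)\neq0$ for some $i\geq0$, $n\geq1$, $1\leq m\leq N+1$ and some $h$.
\end{proposition}
\begin{proof}
Consider the Koszul complex of the sections $s_i$:
$$0\to\mathcal K_{N+1}\to\cdots\to\mathcal K_1\to\mathcal K_0=\cO_Z\to0,\qquad\mathcal K_m=\textstyle\bigwedge^m(K^{N+1})\otimes L^{-m}.$$
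It is exact, and its pull-back is the Koszul complex of the $f^*s_i$. The exterior powers of the matrix $(g_{ik})$ define a morphism of complexes $g_m:f^*\mathcal K_m\to\mathcal K_m$, with $g_0$ the identity. It induces morphisms $f^*\mathcal S_m\to\mathcal S_m$, where $\mathcal S_m$ is the image of $\mathcal K_m$ in $\mathcal K_{m-1}$. Thus we have an operator $u$ acting on the long exact cohomology sequence of
$$0\to\mathcal S_{m+1}\to\mathcal K_m\to\mathcal S_m\to0.$$

Suppose that $1$ is not an eigenvalue of $u$ on any $\Hb^i(Z,\mathcal K_m)$ with $m\geq1$. By Lemma \ref{hausdorff}~(i), $u-1$ is bijective on all these $H^i(Z,\mathcal K_m)$. The five lemma and descending induction on $m$ show that it is bijective on all $H^i(Z,\mathcal S_m)$. This is absurd, since $\mathcal S_1=\cO_Z$ and $u$ fixes the function $1$.

So $u=g_mf^*$ has the eigenvalue $1$ on some $\Hb^i(Z,\mathcal K_m)$, $m\geq1$. By \eqref{fredholm}, some power $u^n$ has non-zero trace there. Now $u^n=G\cdot(f^n)^*$, where $G$ is a square matrix with entries in $H^0(Z,L^{(q^n-1)m})$. The trace of $u^n$ equals $T^i_{n,m}(h)$, with $h$ the sum of the diagonal entries of $G$.
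\end{proof}

\subsection{The alternating sum of the traces}

\subsubsection{}\label{minors}
Fix a polarized system and $n\geq1$. Put $F=f^n$ and $Q=q^n$, and consider the sections
$$b_{kl}:=s_k\,F^*s_l-s_l\,F^*s_k\in H^0(Z,L^{Q+1}).$$
By P3), their common zeros in $Z(\Kb)$ are the fixed points of $F$. A non-empty closed analytic subspace has a $\Kb$-point. Hence, if $F$ has no fixed point in $Z(\Kb)$, the $b_{kl}$ generate $L^{Q+1}$.

\begin{proposition}\label{lefschetz}
If $F=f^n$ has no fixed point in $Z(\Kb)$, then $\sum_i(-1)^iT^i_{n,m}(h)=0$ for all $m$ and $h$.
\end{proposition}
\begin{proof}
Choose $\mathcal U$ and $\mathcal V$ for the map $F$ as in \ref{cech}. For $\mathcal W=\mathcal U$ or $\mathcal V$, form the complex of vector spaces
$$M(\mathcal W):=\bigoplus_{c\in\mathbb Z}\ \prod_{a\in\mathbb Z}\Hom^\bullet_{\rm cc}\big(C(\mathcal U,L^a),\,C(\mathcal W,L^{Qa+c})\big),$$
where $\Hom_{\rm cc}$ denotes completely continuous maps. It carries commuting endomorphisms
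$$x_k\psi=s_k\circ\psi,\qquad x'_k\psi=(F^*s_k)\circ\psi,\qquad y_k\psi=\psi\circ s_k\qquad(0\leq k\leq N),$$
where a section stands for multiplication by it. They raise the index $c$ by $1$, $Q$ and $Q$ respectively. The refinement map induces $r:M(\mathcal U)\to M(\mathcal V)$, which commutes with all of them. It is a quasi-isomorphism on each component $(c,a)$, by \ref{serre}.

The maps $hF^*:C(\mathcal U,L^a)\to C(\mathcal V,L^{Qa+e})$, with $e=(Q-1)m$, form a cocycle $\varphi$ of degree $0$ in $M(\mathcal V)$. Since $F^*$ is multiplicative,
\begin{equation}\label{graph}
(x'_k-y_k)\varphi=0.
\end{equation}
Define $\theta:M(\mathcal U)\to K$ to be zero in non-zero degrees and, in degree $0$, to be the sum of the alternating traces of the components with $Qa+c=a$. As $Q\geq2$, there is at most one such $a$ for each $c$, so the sum is finite. The identity $\tr(vw)=\tr(wv)$ shows that $\theta$ is a morphism of complexes and that
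\begin{equation}\label{diagonal}
\theta\circ(x_k-y_k)=0.
\end{equation}
By Lemma \ref{hausdorff}~(ii), the sum in the statement is the value of $\theta$ on the class $r^{-1}[\varphi]$.

{\em The Koszul complex $\Kos(x-x';M(\mathcal U))$ is acyclic}. Filter $M(\mathcal U)$ by the \v Cech degrees of the source and of the target. The filtration is finite. Its graded pieces are finite direct sums of modules, under composition on the left, over the rings $B_W=\bigoplus_{j\in\mathbb Z}H^0(W,L^j)$, where $W$ is an intersection of members of $\mathcal U$. The ideal of $B_W$ generated by the elements $s_k-F^*s_k$ contains
$$b_{kl}=s_k(F^*s_l-s_l)-s_l(F^*s_k-s_k).$$
By \ref{minors} and since $W$ is affinoid, it is the unit ideal. Hence the Koszul complex of each graded piece is acyclic, and the claim follows.

{\em The class $r^{-1}[\varphi]$ is killed by $\theta$}. Let $P(\mathcal W)$ be the cohomological Koszul complex of the operators $x'_k-y_k$, that is, the total complex of
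$$M(\mathcal W)\to M(\mathcal W)^{N+1}\to\cdots,$$
and let $\rho:P(\mathcal W)\to M(\mathcal W)$ be the projection to the first term. By \eqref{graph}, $\varphi$ is a cocycle in $P(\mathcal V)$. The map $P(\mathcal U)\to P(\mathcal V)$ is a quasi-isomorphism, hence $r^{-1}[\varphi]=\rho(\xi)$ for some $\xi\in H^0(P(\mathcal U))$. By \eqref{diagonal}, $\theta\rho$ factors through the inclusion of $P(\mathcal U)$ into the homological Koszul complex $\Kos(x-y;P(\mathcal U))$. Up to a shift, the latter is
$$\Kos(x-y,\,x'-y;\,M(\mathcal U))\simeq\Kos(x-x',\,x'-y;\,M(\mathcal U)),$$
the two sequences of operators being related by an invertible integer matrix. This complex is acyclic by the previous step. Therefore $\theta\rho(\xi)=0$.
\end{proof}

\begin{theorem}\label{onedegree}
Let $(Z,f,L)$ be an adapted polarized system. Assume that there is an integer $s$ such that $H^i(Z,L^{-m})=0$ for all $i\neq s$ and $m\geq1$. Then $f$ has a periodic point.
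\end{theorem}
\begin{proof}
The non-zero trace $T^i_{n,m}(h)$ of Proposition \ref{nonzero} is the only non-zero term of the corresponding alternating sum. By Proposition \ref{lefschetz}, $f^n$ has a fixed point.
\end{proof}

\subsection{Cohomology in degree zero}

Sections of negative powers of $L$ can be removed by shrinking $Z$. We call a polarized system {\em minimal} if $Z$ is reduced and no non-empty closed analytic subset other than $Z$ is stable under an iterate of $f$.

\begin{lemma}\label{minimal}
In a minimal system, either $Z$ is finite or $H^0(Z,L^{-m})=0$ for all $m\geq1$.
\end{lemma}
\begin{proof}
The map $f$ sends each irreducible component into a component, so some component is stable under an iterate. Hence $Z$ is irreducible and $A:=\cO(Z)$ is an integral domain. As $Z$ is reduced, the topology of $A$ is given by the supremum norm. Set
$$J:=\{a\in A\ |\ (f^n)^*a\to0\text{ as }n\to\infty\}.$$
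Since $f^*$ does not increase the norm, $J$ is an ideal, and $f^*J\subset J$. By \ref{serre} and \ref{cech}, $J$ has finite codimension in $A$.

The zero locus of $J$ is stable under $f$. It contains $\bigcap_nf^n(Z)$, because at a point $z$ of this set $|a(z)|\leq\|(f^n)^*a\|$ for all $n$. This intersection is non-empty by compactness. Minimality now implies $J=0$. Thus $A$ is a finite field extension of $K$.

Let $\sigma$ be a non-zero section of $L^{-m}$. For some $k$ the function $\sigma s_k^m$ is non-zero, hence invertible. So $s_k$ has no zero, and the functions $s_l/s_k$ are algebraic over $K$. By P3), $Z$ is finite.
\end{proof}

\begin{theorem}\label{twodegrees}
Let $(Z,f,L)$ be an adapted polarized system. Assume that $H^i(Y,L^{-m})=0$ for all $i\geq2$, $m\geq1$ and all closed analytic subspaces $Y\subset Z$. Then $f$ has a periodic point.
\end{theorem}
\begin{proof}
Closed analytic subsets of $Z$ satisfy the descending chain condition. After passing to an iterate and to such a subset, we can therefore assume that the system is minimal. If $Z$ is finite, so is $Z(\Kb)$ and the claim is clear. Otherwise Lemma \ref{minimal} shows that Theorem \ref{onedegree} applies with $s=1$.
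\end{proof}

The assumption holds, for instance, whenever $Z$ is a union of two affinoid domains, whatever its dimension.

\subsection{The individual traces}

When the positive powers of $L$ have no higher cohomology, no assumption on the negative powers is needed, and the system need not be adapted.

\begin{theorem}\label{convex}
Let $(Z,f,L)$ be a polarized system. Assume that there is $m_0\geq0$ such that $H^i(Z,L^m)=0$ for all $i>0$ and $m\geq m_0$. Then $f$ has a periodic point.
\end{theorem}
\begin{proof}
Put $d=\dim Z$. We use twice the following consequence of the exactness of the Koszul complex. If finitely many sections $b_\nu$ generate a line bundle $B$, and $P$ is a line bundle with $H^i(Z,P\otimes B^{-i-1})=0$ for $1\leq i\leq d$, then
\begin{equation}\label{division}
H^0(Z,P)=\sum_\nu b_\nu\,H^0(Z,P\otimes B^{-1}).
\end{equation}

Replacing $f$ by an iterate, we can assume $q\geq m_0+2d+3$. Put $a=d+2$. Then \eqref{division} holds for $B=L^a$, the sections $s_k^a$ and $P=L^{aq}$. Hence Proposition \ref{nonzero} applies to $L^a$ and the $s_k^a$. It yields
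$$T^i_{n,m}(h)\neq0\quad\text{for some }i,\ n,\ h\text{ and some }m\geq d+2.$$

Suppose that $F=f^n$ has no fixed point. With the notation of \ref{minors}, the $b_{kl}$ generate $B=L^{Q+1}$. Since
$$(Q-1)m-(d+1)(Q+1)\geq Q-2d-3\geq m_0,$$
\eqref{division} holds for $P=L^{(Q-1)m}$. Thus $h$ is a sum of sections of the form $h'b_{kl}$. Consider the completely continuous map
$$v:=h'\,(F^*s_l)\cdot F^*:\ \Hb^i(Z,L^{-m})\to\Hb^i(Z,L^{-m-1}).$$
We have
$$T^i_{n,m}(h's_k\,F^*s_l)=\tr(s_k\circ v)=\tr(v\circ s_k)=T^i_{n,m+1}(h'\,F^*s_l\,F^*s_k).$$
The last expression is symmetric in $k$ and $l$. Hence $T^i_{n,m}(h'b_{kl})=0$, and $T^i_{n,m}(h)=0$, a contradiction.
\end{proof}

\section{Lattices and trapping regions}\label{Sect3}

\subsection{Reduction of lattices}

A {\em lattice} for $(Z,L)$ is a flat formal $R$-scheme $\mathfrak Z$, separated and topologically of finite presentation, together with a line bundle $\mathcal L$, whose generic fiber is $(Z,L)$. For $\pi\in R$ with $0<|\pi|<1$ we call $Z_0:=\mathfrak Z\otimes R/\pi$ a {\em reduction} of the lattice.

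\begin{lemma}\label{lift}
If $H^i(Z_0,\mathcal L^m)=0$, then $H^i(\mathfrak Z,\mathcal L^m)=0$ and $H^i(Z,L^m)=0$.
\end{lemma}
\begin{proof}
The \v Cech complex of a finite affine covering of $\mathfrak Z$ is $\pi$-adically complete and torsion free. By assumption, a cocycle $c$ of degree $i$ can be written as $c=db_0+\pi c_1$. As there is no torsion, $c_1$ is again a cocycle. Repeating the step, we get $c=d(\sum_j\pi^jb_j)$. Inverting $\pi$ gives the claim for $Z$.
\end{proof}

\begin{corollary}\label{convex_lattice}
Let $(Z,f,L)$ be a polarized system. Assume that $(Z,L)$ has a lattice with a reduction $Z_0$ which is proper over an affine scheme and on which $\mathcal L$ is ample. Then $f$ has a periodic point.
\end{corollary}
\begin{proof}
Serre's vanishing theorem gives $H^i(Z_0,\mathcal L^m)=0$ for $i>0$ and $m\gg0$. (If $R$ is not Noetherian, first descend $Z_0$ to a flat scheme over a Noetherian subring of $R/\pi$; for a flat sheaf, the vanishing of all higher cohomology is preserved by base change.) Now apply Lemma \ref{lift} and Theorem \ref{convex}.
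\end{proof}

Notice that $f$ is not required to extend to the lattice, nor are the functions on $Z_0$ required to lift to $Z$.

\subsection{Tubes around complete intersections}

Let $G_1,\ldots,G_c\in R[x_0,\ldots,x_n]$, $c\leq n$, be homogeneous polynomials of positive degrees $d_1,\ldots,d_c$, which form a regular sequence over the residue field. For $\pi_k\in R$ with $0<|\pi_k|<1$, consider the tube
$$Z:=\big\{x\in(\PP^n)^\an\ \big|\ |G_k(x)|\leq|\pi_k|\max_i|x_i|^{d_k}\text{ for all }k\big\}.$$

\begin{theorem}\label{tube}
Let $f$ be an endomorphism of $\PP^n_K$ given by polynomials of degree $q\geq2$. If $f$ maps $Z$ into its interior, then $Z$ contains a periodic point.
\end{theorem}
\begin{proof}
With $L=\cO(1)$ and the coordinates as sections, we have an adapted polarized system. In the total space of $\bigoplus_k\cO(d_k)$ over $\PP^n_R$, with tautological sections $t_k$, consider the subscheme defined by $\pi_kt_k=G_k$. These equations form a regular sequence over the residue field. Hence the formal completion of this subscheme is flat over $R$, and is a lattice for $(Z,L)$.

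Let $\pi$ be one of the $\pi_k$ of largest absolute value. The reduction $Z_0$ is the total space of $\bigoplus_k\cO(d_k)$ over the complete intersection $Y_0\subset\PP^n_{R/\pi}$ defined by the $G_k$. Therefore
$$H^i(Z_0,\mathcal L^{-m})=\bigoplus_{j_1,\ldots,j_c\geq0}H^i\big(Y_0,\cO(-m-\textstyle\sum_kj_kd_k)\big).$$
Let $m\geq1$. The right hand side vanishes for $i>n-c=\dim Y_0$. It also vanishes for $i<n-c$, as one sees from the Koszul resolution of $\cO_{Y_0}$. By Lemma \ref{lift}, Theorem \ref{onedegree} applies with $s=n-c$.
\end{proof}

\subsection{Trapping regions on surfaces}

\begin{lemma}\label{top}
Let $X\subset\PP^N_K$ be a projective variety of dimension $d$, let $L=\cO(1)$, and let $Z\subset X^\an$ be a compact analytic domain. Then $H^d(Z,L^m)=0$ for $m\gg0$, provided $d\geq1$.
\end{lemma}
\begin{proof}
By Serre's vanishing theorem and GAGA, it suffices to show that the map $H^d(X^\an,L^m)\to H^d(Z,L^m)$ is surjective. Complete the closure of $X$ in $\PP^N_R$. After an admissible blow-up we obtain a lattice $(\mathfrak X,\mathcal L)$ for $(X^\an,L)$, in which $Z$ is the generic fiber of an open formal subscheme $\mathfrak Z$, \cite[Sect.~4]{BL}.

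The reduction $X_0$ is a Noetherian topological space of dimension $d$. By Grothendieck's vanishing theorem its cohomology, with or without supports in a closed subset, vanishes in degree $d+1$. Hence $H^d(X_0,\mathcal L^m)\to H^d(Z_0,\mathcal L^m)$ is surjective. Further, $H^{d+1}(\mathfrak X,\mathcal L^m)=0$ by Lemma \ref{lift}, so $H^d(\mathfrak X,\mathcal L^m)\to H^d(X_0,\mathcal L^m)$ is surjective too.

Choose a finite affine covering of $\mathfrak X$ containing a covering of $\mathfrak Z$. By the above, any $d$-cocycle $c$ on $\mathfrak Z$ has the form $e_0|_{\mathfrak Z}+db_0+\pi c_1$, where $e_0$ is a cocycle on $\mathfrak X$ and $c_1$ is a cocycle on $\mathfrak Z$. Repeating the step, we see that $c$ is cohomologous to the restriction of $\sum_j\pi^je_j$.
\end{proof}

\begin{theorem}\label{surface}
Let $X$ be a projective variety of dimension at most two over $K$, and let $f$ be a polarized endomorphism of $X$. Then every trapping region $U\subset X^\an$ contains a periodic point defined over a finite extension of $K$.
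\end{theorem}
\begin{proof}
After a finite extension of $K$, the irreducible components of $X$, with their reduced structure, are geometrically integral. Starting from a component which meets $U$, choose successively components $X_j$ with $f(X_j)\subset X_{j+1}$. They all meet $U$, and one of them occurs twice. Replacing $f$ by an iterate, we can thus assume that $X$ is geometrically integral. Let $(Z,f,L)$ be the adapted system of Example \ref{trap}.

If $Z=X^\an$, Theorem \ref{convex} applies. If $\dim X\leq1$, Theorem \ref{twodegrees} applies. So assume that $X$ is a surface and that the open set $X^\an\setminus Z$ is non-empty. Choose a closed point $o$ of $X$ in this set. By Bertini's theorem, for large $a$ there is a section of $L^a$ whose zero scheme $D$ is irreducible and passes through $o$. Then $Z\cap D^\an$ is a compact domain in an irreducible projective curve, and is not the whole curve. Such a domain is affinoid or empty, by a theorem of Fresnel and Matignon \cite{FM}. Hence the first term of the exact sequence
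$$H^1(Z\cap D^\an,L^m)\to H^2(Z,L^{m-a})\to H^2(Z,L^m)$$
vanishes for all $m$. Lemma \ref{top} and descending induction give $H^2(Z,L^m)=0$ for all $m\in\mathbb Z$.

Let $Y\subset Z$ be a closed analytic subspace. Since cohomology on $Z$ vanishes above degree two, $H^2(Y,L^m)$ is a quotient of $H^2(Z,L^m)$. Thus $H^i(Y,L^m)=0$ for all $i\geq2$, and Theorem \ref{twodegrees} yields a periodic point in $Z\subset U$.
\end{proof}

\begin{questions}\label{questions}
Does every polarized system have a periodic point? The first case that we cannot treat is an arbitrary trapping region in $\PP^3$. There the groups $H^1(Z,L^{-m})$ and $H^2(Z,L^{-m})$ might both be non-zero, and we do not know how to exclude that their traces cancel. One may also ask for the results above over a field of positive characteristic; the proof of Proposition \ref{nonzero} uses characteristic zero through \eqref{fredholm}.
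\end{questions}

\end{document}
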